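\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Oe}{\Omega_{\mathrm{e}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{The Strong Converse Fails for Secret Key Generation Over Multiaccess Channels With Public Discussion}
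\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The input and output terminals of a secure multiaccess channel generate a secret key (SK) with the help of unlimited interactive public communication, as in the model of Csisz\'ar and Narayan. We show that the SK capacity of this model does not obey a strong converse. For an explicit deterministic channel with finite alphabets and several outputs, two terminals can agree on a perfectly secret key, with probability bounded away from zero, at a rate strictly above the SK capacity. The upper bound on the capacity places no restriction on the protocols. It rests on a causal version of the polynomial Freiman--Ruzsa theorem, and on a causal procedure that extracts finite fields from subspaces that are nearly closed under multiplication.
\end{abstract}

\section{Introduction}
Is the \emph{secret key} (SK) capacity of a memoryless channel a sharp threshold? That is, must every attempt to generate a key at a higher rate fail with probability tending to one? We show that the answer is no for the multiaccess model of Csisz\'ar and Narayan \cite{CN13}, in which all the terminals may communicate publicly and interactively after every use of the channel.

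Upper bounds on the SK capacity of this model were given in \cite{CN13,GK}. For a \emph{multipleaccess channel} (MAC) with one output, Tyagi and Watanabe \cite{TW13} bounded the SK rates of restricted protocols by the transmission rates of the MAC with and without feedback, and determined the SK capacity of the adder MAC. These converses assume a vanishing probability of error.

That assumption has been removed in many neighboring problems. Strong converses hold for SK generation from a multiterminal source \cite{TN13,TW15}, for the degraded wiretap channel with feedback \cite{HTW}, for the MAC without feedback \cite{Due,Ahl}, and for networks whose cut-set bound is tight \cite{FT}. A general technique is given in \cite{TW20}. The lack of a single-letter formula need not be an obstacle, as recent results for quantum channels show \cite{CT,BT}.

Kosut and Kliewer \cite{KK} tied strong converses to the question of whether a little extra communication can enlarge a capacity region. It can do so under the maximal error criterion \cite{LE,NLE}. In the SK problem, however, the terminals already communicate for free. A counterexample must therefore depend on a piece of information that \emph{no} terminal can obtain while it is still useful.

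Our channel induces two senders to transmit elements $\xi,\eta$ of a finite field of characteristic two, and a third terminal to solve
\begin{equation}
b^2+b=\xi\eta. \label{e.AS}
\end{equation}
A solution exists exactly when the absolute trace $\Tr(\xi\eta)$ is zero. This happens with probability about $1/2$ however large the field is, so the terminals can stake a long block on it. The channel itself has fixed alphabets and names no large field. It only rewards the correct prediction of certain polynomials in its inputs. Algebraic geometry codes earn these rewards, in the way that they implement field multiplication \cite{CC}.

The main work is the converse. We must show that every protocol that earns the rewards solves (\ref{e.AS}) in some finite fields, and that it is committed to these fields and to $\xi,\eta$ before the traces can be known. A protocol may use fields of many sizes at once, and may try to choose among them after seeing the data. We therefore extract the fields causally, while the protocol runs. The main outside tool is the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT}. The idea of imposing entropy constraints through a network goes back to Chan and Grant \cite{CG}.

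The model, the channel and the results are stated in the next section. Sections \ref{s.sub} and \ref{s.fields} develop the two causal tools. The upper and lower bounds are proved in Sections \ref{s.upper} and \ref{s.lower}. The last section describes what remains open.

\section{Problem Formulation and Main Results}
A multiaccess channel is a discrete memoryless channel whose inputs are governed by \emph{input terminals} and whose outputs are observed by \emph{output terminals}. The terminals have mutually independent local randomization. Before each of $n$ channel uses, and after the last one, all of them communicate interactively over a public channel. Each message and each channel input is a function of what its terminal knows at that time. The eavesdropper observes the entire public communication $\bF$.

The terminals in a given set $\mathcal A$ seek a key, and the others help them. An rv $K$ with range $\cK$ is an $\ep$-SK if the terminals $i\in\mathcal A$ can form estimates $K_i$ with
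\begin{align*}
&\Pb(K_i=K \text{ for all } i\in\mathcal A)\ge 1-\ep,\\
&s_{in}(K;\bF):=\log|\cK|-H(K\mid\bF)\le\ep .
\end{align*}

\begin{definition}
The $\ep$-SK capacity $C_\ep$ is the supremum of the rates $R$ such that, for all large $n$, some protocol generates an $\ep$-SK with $\log|\cK|\ge nR$. The SK capacity is $C=\inf_{\ep>0}C_\ep$. The \emph{strong converse} holds if $C_\ep=C$ for all $0<\ep<1$.
\end{definition}

\begin{theorem}\label{t.main}
There are a deterministic multiaccess channel with finite alphabets, a set $\mathcal A$ of two terminals, and an $\ep<1$ such that $C_\ep>C$.
\end{theorem}

We now describe the channel, which depends on an integer $m$. Let $q=2^m$. A \emph{letter} is an element of $\F_q^{55}$, and letters are added and multiplied coordinatewise. The first $40$ coordinates of a letter $p$ are \emph{early}. The last $15$ are \emph{late} and are denoted by $\bar p$. Put
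\[
a_0=1,\qquad a_k=5k-1\quad(1\le k\le 8).
\]
There are three kinds of terminals.

\emph{Senders.} Twenty-three input terminals each send one letter per channel use. These letters are the \emph{basic signals}, and each has a \emph{type}:
\begin{center}
\begin{tabular}{c|cccc}
signal & $u_k,u_k'$ $(0\le k\le8)$ & $w,x,y$ & $w'$ & $v$\\ \hline
type & $k$ & $0$ & $3$ & $8$
\end{tabular}
\end{center}
The sum of $a_{\text{type}}$ over the basic signals is $402$. One more input terminal sends a \emph{bonus word} of $2530m$ bits.

\emph{Stations.} A station consists of an input terminal and an output terminal. Its output terminal \emph{hears} one or two specified polynomials in the current inputs. It also observes a pad of two letters sent by its own input terminal. One station, the \emph{solver}, hears $x$ and $y^2+v$ and sends a letter $b$ whose early coordinates are zero. We write
\[
z=b^2+b+xy .
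\]
The other stations are \emph{guessers}. The input of a guesser includes a guess of a specified \emph{target} in the current channel use. A signal is \emph{tested at dimension $D$} if a guesser hears this signal alone and has as its target all but the first $D$ coordinates of it. The guessers are as follows.
\begin{itemize}
\item[T1)] For each basic signal $p$ of type $k$, both $p$ and (if $p\ne u_k'$) $p+u_k'$ are tested at dimension $a_k$.
\item[T2)] For $1\le k\le7$ and $p\in\{1,u_0',u_1'\}$, the signal $pu_k+u'_{k+1}$ is tested at dimension $a_{k+1}$.
\item[T3)] For $p\in\{w,x,y\}$, the signal $pu_0+u_0'+u_1'$ is tested at dimension $5$.
\item[T4)] The late parts of $bu_0+u_0'+u_1'$ and of $zu_0+u_1'$ are tested at dimensions $5$ and $4$, respectively.
\item[T5)] One guesser hears $y^2+v$ and has target $\bar y$. Another hears $x$ and $y^2+v$ and has target $\bar b$.
\end{itemize}

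\emph{Key terminals.} The set $\mathcal A$ consists of two further output terminals that observe the same output $Y$. It comprises
\begin{equation}
Y'=\big((u_k,u_k')_{k=0}^8,\ x,\ y^2+v,\ \overline{w+w'}\big), \label{e.Y}
\end{equation}
together with the bonus word if all the current guesses are right, and an erasure symbol otherwise.

Let $R_m=(2530+402)m$. Here and below, all constants, including those in $O(\cdot)$, are absolute.

\begin{theorem}\label{t.upper}
There is a constant $c>0$ such that $C\le R_m-cm$ for all large $m$. This holds even if the secrecy requirement is weakened to $s_{in}(K;\bF)\le n\ep$.
\end{theorem}

\begin{theorem}\label{t.lower}
For all large $m$, every integer $M\ge1$ and $\ep=1-2^{-M}$,
\[
C_\ep\ge R_m-O(1+m/M).
\]
This rate is achieved by keys with $s_{in}(K;\bF)=0$.
\end{theorem}

Theorem \ref{t.main} follows by choosing first $M$ and then $m$ large.

In the sequel, logarithms have base $2$ and all rvs take finitely many values. Subspaces, linear maps and dimensions are over $\F_2$ unless stated otherwise.

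\section{Causal Extraction of Subspaces}\label{s.sub}
Let $A,B$ be rvs in a finite vector space. Their \emph{hull} is the smallest subspace such that each of $A$ and $B$ is supported on one of its cosets. Let $\dim(A,B)$ be its dimension, and let $\dim(A,B\mid S)$ be the expected dimension of the hull of the conditional distribution given $S$. With $\gamma=1/3000$, define
\[
\Psi(A,B)=\gamma^{-1}I(A\wedge B)+I(A\wedge A+B)+I(B\wedge A+B),
\]
and define $\Psi(A,B\mid S)$ by conditioning each term. If $\pi$ is a linear map determined by $S$, the chain rule gives
\begin{align}
\Psi(A,B\mid S)&\ge\Psi(\pi A,\pi B\mid S)+\Psi(A,B\mid S,\pi A,\pi B), \label{e.fib}\\
H(\pi A\mid S)&\le H(\pi B\mid S)+I(\pi A\wedge\pi A+\pi B\mid S). \label{e.cmp}
\end{align}

We use two results from \cite{GGMT}. Let $d[A;B]=H(A'+B')-\frac12H(A)-\frac12H(B)$, where $A',B'$ are independent copies of $A,B$. By \cite[Theorem 1.8]{GGMT}, there is a subspace $J$ such that the uniform rv $U_J$ on it satisfies
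\[
d[A;U_J]+d[B;U_J]\le 11\,d[A;B].
\]
By the entropic Balog--Szemer\'edi--Gowers lemma \cite[Lemma A.2]{GGMT}, the average over $s$ of $d[(A|A+B=s);(B|A+B=s)]$ is at most
\[
\psi:=I(A\wedge B)+I(A\wedge A+B)+I(B\wedge A+B).
\]

\begin{lemma}\label{l.pfr}
There is an rv $Q$ with $I(Q\wedge A,B)\le46\Psi(A,B)$ and $\dim(A,B\mid Q)\le H(B)+22\Psi(A,B)$.
\end{lemma}
{\it Proof.} Generate $S$ from $B$ so that $(B,S)$ is distributed as $(B,A+B)$. The two results above give subspaces $J_s$ for which $d[(B|S=s);U_{J_s}]$ has average at most $11\psi$. For any rv $X$, both $H(X\bmod J)$ and $\dim J-H(X)$ are at most $2d[X;U_J]$. So, with $\pi$ the quotient map by $J_S$,
\[
H(\pi B\mid S)\le22\psi,\qquad \Ex\dim J_S\le H(B)+22\psi .
\]
Also $I(S\wedge A,B)=I(B\wedge A+B)$, whence $I(A\wedge A+B\mid S)\le\psi$. Then $H(\pi A\mid S)\le23\psi$ by (\ref{e.cmp}). Take $Q=(S,\pi A,\pi B)$ and note that $\psi\le\Psi(A,B)$. \qed

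Call $(A,B)$ \emph{stable} if every rv $Q$ satisfies
\[
\Psi(A,B\mid Q)+\gamma I(Q\wedge A,B)\ge\Psi(A,B).
\]
For a stable pair, a little information cannot reveal much new linear structure.

\begin{lemma}\label{l.stable}
If $(A,B)$ is stable, then for every rv $Q$,
\[
\dim(A,B)-\dim(A,B\mid Q)\le10\,I(Q\wedge A,B).
\]
\end{lemma}
{\it Proof.} First let $S$ be any rv generated from $A$, and let $\pi$ be a linear map determined by $S$. Put $s=I(S\wedge A)$, $h=H(\pi A\mid S)$, $h'=H(\pi B\mid S)$ and $\Psi'=\Psi(\pi A,\pi B\mid S)$. Conditioning on $S$ lowers $I(A\wedge B)$ by $I(S\wedge B)$, does not raise $I(A\wedge A+B)$, and raises $I(B\wedge A+B)$ by at most $s$. Stability for the rv $(S,\pi A,\pi B)$, together with (\ref{e.fib}), therefore gives
\[
\gamma^{-1}I(S\wedge B)+\Psi'\le(1+\gamma)s+\gamma(h+h').
\]
Since $h'-h\le\Psi'$ by (\ref{e.cmp}), it follows that
\begin{equation}
h'\le3h+4s,\qquad \gamma^{-1}I(S\wedge B)+\Psi'\le4s+4\gamma h. \label{e.step}
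\end{equation}
The same holds with $A$ and $B$ exchanged.

Now let $\iota=I(Q\wedge A,B)$. Let $S$ be the hull given $Q$, and let $\pi$ be the quotient map by $S$. As $(S,\pi A)$ is a function of $Q$, we have $s+h\le\iota$. Replace $S$ by an rv generated from $A$ that has the same joint distribution with $A$. By (\ref{e.step}),
\[
H(\pi B\mid S)\le4\iota,\qquad I(S\wedge B)\le4\gamma\iota .
\]
Replace $S$ once more, by an rv generated from $B$ that has the same joint distribution with $B$. The exchanged form of (\ref{e.step}) gives $\Psi'\le32\gamma\iota$. Neither replacement changes the distribution of $S$.

Apply Lemma \ref{l.pfr} to $(\pi A,\pi B)$ given each value of $S$, and let $Q_1$ consist of $S$ and the resulting rv. Then
\begin{align*}
I(Q_1\wedge A,B)&\le4\gamma\iota+46\cdot32\gamma\iota\le\iota/2,\\
\dim(A,B\mid Q_1)&\le\Ex\dim S+4\iota+22\cdot32\gamma\iota\\
&\le\dim(A,B\mid Q)+5\iota .
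\end{align*}
Iterating, we get rvs $Q_i$ with $I(Q_i\wedge A,B)\to0$ and $\dim(A,B\mid Q_i)\le\dim(A,B\mid Q)+10\iota$. By Pinsker's inequality, the conditional distribution given $Q_i$ has the same support as $(A,B)$ with probability tending to one. So $\dim(A,B\mid Q_i)\to\dim(A,B)$. \qed

\begin{theorem}\label{t.pfr}
Let $A=A^n$ and $B=B^n$ be sequences of rvs in a finite vector space. Let $Z_1,\dots,Z_{n+1}$ be rvs, each a function of the next. Suppose that $H(A,B\mid Z_{n+1})\ge2D-\Delta$ and
\[
\sum_tH(X_t\mid X^{t-1},Z_t)\le D+\Delta,\qquad X\in\{A,B,A+B\}.
\]
Then there are rvs $Q_t$, generated from $(A^t,B^t,Z_t,Q^{t-1})$ with fresh randomness, and a random subspace $J$, such that
\begin{enumerate}
\item the projection of $J$ on the first $t$ terms is determined by $(Z_t,Q^t)$;
\item the cosets $A+J$ and $B+J$ are determined by $(Z_n,Q^n)$;
\item $\Ex\dim J\le D+O(\Delta)$ and $I(Q^n\wedge A,B\mid Z_{n+1})=O(\Delta)$.
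\end{enumerate}
\end{theorem}
{\it Proof.} Choose $Q_t$ to minimize $\Psi_t+\gamma\kappa_t$, where
\[
\Psi_t=\Psi(A^t,B^t\mid Z_t,Q^t),\quad \kappa_t=I(Q_t\wedge A^t,B^t\mid Z_t,Q^{t-1}).
\]
This amounts to evaluating the lower convex envelope of a continuous function on a simplex, so the minimum is attained. Each conditional distribution of $(A^t,B^t)$ given $(Z_t,Q^t)$ is stable, since otherwise splitting it further would lower the minimum.

Let $\iota_t=I(Z_t\wedge A^{t-1},B^{t-1}\mid Z_{t-1})$, with $\iota_1=0$. Then
\begin{equation}
\sum_{t=1}^nH(A_t,B_t\mid A^{t-1},B^{t-1},Z_t)=H(A,B\mid Z_{n+1})+\sum_{t=1}^{n+1}\iota_t. \label{e.chain}
\end{equation}
Hence $\sum_t\iota_t\le3\Delta$. Because of the way $Q^{t-1}$ is generated, additional conditioning on it does not increase $\iota_t$ and does not change the $t$th term on the left of (\ref{e.chain}).

We pass from $\Psi_{t-1}$ to $\Psi_t$ in three steps. Conditioning on $Z_t$ adds $O(\iota_t)$ at most. Appending $(A_t,B_t)$ adds to $I(A^{t-1}\wedge B^{t-1})$ at most
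\begin{multline*}
H(A_t\mid A^{t-1},Z_t)+H(B_t\mid B^{t-1},Z_t)\\
-H(A_t,B_t\mid A^{t-1},B^{t-1},Z_t).
\end{multline*}
These amounts sum to at most $3\Delta$, and the other two terms of $\Psi$ behave in the same way. Finally, conditioning on $Q_t$ subtracts at least $\gamma\kappa_t$. Therefore
\[
\Psi_n+\sum_t\kappa_t=O(\Delta).
\]
Since $I(Q^n\wedge A,B\mid Z_{n+1})\le\sum_t\kappa_t$, the second bound in 3) follows.

Let $L_t$ be the hull of $(A^t,B^t)$ given $(Z_t,Q^t)$, and let $L_t^-$ be its projection on the first $t-1$ terms. Then $L_t^-$ is the hull of $(A^{t-1},B^{t-1})$ given $(Z_t,Q^t)$. By Lemma \ref{l.stable},
\[
\Ex[\dim L_{t-1}-\dim L_t^-]\le10(\iota_t+\kappa_t).
\]
By Lemmas \ref{l.pfr} and \ref{l.stable}, $\Ex\dim L_n\le H(B\mid Z_n)+O(\Psi_n)\le D+O(\Delta)$.

At time $t$, choose a maximal family of functionals on the first $t$ terms that vanish on $L_t$ and have linearly independent restrictions to the $t$th term. Let $J$ be the common kernel of all the chosen functionals. The system is triangular, which gives 1). Each functional takes known values on $A$ and $B$, which gives 2). Lastly,
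\begin{align*}
\dim J&=\sum_t(\dim L_t-\dim L_t^-)\\
&=\dim L_n+\sum_t(\dim L_{t-1}-\dim L_t^-),
\end{align*}
which completes 3). \qed

\section{Causal Extraction of Fields}\label{s.fields}
Let $\Omega$ be the commutative ring of sequences of $n$ letters, and let $\Omega_t$ be the ideal of sequences whose first $t$ letters vanish. For subspaces $S,T$, we denote by $ST$ the span of all products, and by $S^k$ the $k$-fold product of $S$.

Fix a filtration $(\Gamma_t)$ and a number $\Delta\ge1$. A nonnegative rv is \emph{small} if its expectation is $O(\Delta)$. A random subspace is small if its dimension is small, and $S\subseteq T$ is \emph{large in} $T$ if $T/S$ is small. We write $S\preceq T$ if $(S+T)/T$ is small.

A random subspace $V$ is \emph{causal} if $V+\Omega_t$ is determined by $\Gamma_t$ for each $t$. A \emph{chain} $N$ is a decreasing sequence of random subspaces $N(t)\supseteq\Omega_t$, $0\le t\le n$, with $N(t)$ determined by $\Gamma_t$. We regard a causal subspace $V$ as the chain $V(t)=V+\Omega_t$. Sums, products and inclusions of chains are understood at each time. A chain $N\subseteq V$ is \emph{large in} $V$ if $N(n)$ is.

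The first lemma is a causal form of a standard argument on spaces of matrices of bounded rank \cite{Fla,Lam}.

\begin{lemma}\label{l.rank}
Let $S,V,T$ be causal. For each functional $\lambda$ vanishing on $T$, consider the form $(s,r)\mapsto\lambda(sr)$ on $S\times V$. If the maximum rank of these forms is small, then there are chains $S'$ large in $S$ and $N$ large in $V$ with $S'N\subseteq T$.
\end{lemma}
{\it Proof.} Start from the pair $(S,V)$. At time $t$, as long as some $\lambda$ vanishing on $T(t)$ gives a nonzero form on the current pair, replace the pair by the left and right radicals of that form. Adding $\Omega_t$ to the resulting pair defines $S'(t)$ and $N(t)$.

Let $\lambda_i$ be the $i$th functional used, and let $r_i$ be its rank when it is used. Write $\rk_i$ for rank on the pair obtained after $i$ steps. For every $\lambda$,
\[
\rk_{i-1}(\lambda)+\rk_{i-1}(\lambda+\lambda_i)\ge2\rk_i(\lambda)+r_i .
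\]
Indeed, the two matrices on the left share an invertible minor of order $\rk_i(\lambda)$ inside the radicals of $\lambda_i$, and their Schur complements differ by a matrix of rank $r_i$. By descending induction, some sum of the $\lambda_i$ has rank at least $\frac12\sum_ir_i$ on $S\times V$. So $\sum_ir_i$ is small. \qed

\begin{lemma}\label{l.square}
Let $V,\hat T$ be causal. Let $S,N,T$ be chains, with $N$ large in $V$, $T$ large in $\hat T$, and $SN\subseteq\hat T$. Then there is a chain $N'\subseteq N$, large in $V$, with $SN'N'\subseteq TN$.
\end{lemma}
{\it Proof.} At time $t$, start from $N'=N'(t-1)\cap N(t)$ and suppress $t$. Suppose that some $\lambda$ vanishes on $TN$ but not on $SN'N'$. Replace $N'$ by
\[
N''=\{r\in N':\lambda(rSN')=0\},
\]
and repeat for as long as possible.

The functionals $s\mapsto\lambda(rs)$, $r\in N'$, span a space of dimension $\dim N'/N''$ on $SN'+T$. By commutativity, all of them vanish on $SN''+T$. Each replacement thus lowers the dimension of $(SN'+T)\cap\hat T$ by at least $\dim N'/N''$. This subspace of $\hat T$ decreases throughout and always contains $T(n)$. So the replacements remove at most $\dim\hat T/T(n)$ dimensions in all. \qed

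\begin{theorem}\label{t.fields}
Let $J_0,\dots,J_8$ be causal, and put $V_k=J_0+J_k$. Assume the following.
\begin{itemize}
\item[A1)] $J_1\preceq J_2\preceq\dots\preceq J_8$.
\item[A2)] Let $(S,T)$ be one of the pairs $(J_k,J_{k+1})$, $3\le k\le7$, or $(V_k,V_{k+1})$, $k=1,2$. Then $T$ is large in a causal $\hat T$ such that $S,V_1,\hat T$ satisfy the hypothesis of Lemma \ref{l.rank}.
\item[A3)] The subspace $\{r\in J_0:r^2\in J_8\}$ is small.
\end{itemize}
Then there are a causal $\cJ$ in which $J_8$ is large, a chain $\cG\ni1$ large in $V_1+\F_21$, a chain $\cI$ large in $J_3$, and a subspace $J_0'\subseteq J_0\cap\cG(n)$ large in $J_0$. There is also a random list of times $\tau_1\le\tau_2\le\cdots$, finite fields $\K_j$, and linear maps $\chi_j:\cG(\tau_j)^3\to\K_j$. These have the following properties.
\begin{enumerate}
\item The event $\tau_j=t$, and on this event $\K_j$ and $\chi_j$, are determined by $\Gamma_t$.
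\item $\chi_j(1)=1$, $\chi_j(rr'r'')=\chi_j(r)\chi_j(r')\chi_j(r'')$ for $r,r',r''\in\cG(\tau_j)$, and $\chi_j$ vanishes on $\cG(\tau_j)^3\cap\cI(\tau_j)$.
\item $\sum_j\dim\K_j$ is at most $\dim J_0$ plus a small rv.
\item If $r\in J_0'$ and $\chi_j(r)=0$ for all $j$ with $\tau_j\le t$, then $r^2\in\cJ(t)$.
\item $\cG(n)^3\preceq V_3$.
\end{enumerate}
\end{theorem}

{\it Proof. Step 1: exact inclusions.} Apply Lemma \ref{l.rank} to each pair in A2, and intersect the resulting chains in $V_1$. This gives $N$ large in $V_1$ and, for each pair, a chain $S'$ large in $S$ with $S'N\subseteq\hat T$. Put $\cI=J_3'$ and shrink $N$ so that $N\subseteq V_1'$. Then $\cI N\subseteq\hat J_4$ and $N^2\subseteq\hat V_2$.

Suppose that $\cI N^k\subseteq\hat J_{3+k}$ for some $1\le k\le4$. Lemma \ref{l.square}, with $S=\cI N^{k-1}$ and $T=J'_{3+k}$, lets us shrink $N$ so that $\cI N^{k+1}\subseteq\hat J_{4+k}$. In the same way we arrange that $N^3\subseteq\hat V_3$. Define
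\begin{gather*}
\cE=N+\F_21,\qquad \cJ=J_3+\hat J_4+\dots+\hat J_8,\\
\cV=\F_21+V_1+\hat V_2+\hat V_3 .
\end{gather*}
By A1, $J_8$ is large in $\cJ$, and $V_3$ is large in $\cV$. Hence $\cE+\cI$ is large in $\cV$, and $\dim\cV/\cI(n)$ is at most $\dim J_0$ plus a small rv. Also $\cE^3\subseteq\cV$.

Lemma \ref{l.square}, with $S=\cE^2$, $T=\cE+\cI$ and $\cE$ in place of $N$, gives a large chain $N'\subseteq\cE$ with $N'N'\cE^2\subseteq\cE^2+\cI\cE$. Let
\[
\cG=\cE\cap(N'N'+\cI+\F_21).
\]
Squaring is linear. By A3, it has a small kernel as a map from $J_0\cap N'(n)$ to $\cV/\cI(n)$. So $N'N'+\cI$ is large in $\cV$, and $\cG$ is large in $V_1+\F_21$. We now have 5) and, at every time,
\begin{equation}
\cG\cE^2\subseteq\cE^2+\cI\cE^2,\qquad \cI\cE^5\subseteq\cJ. \label{e.incl}
\end{equation}

{\it Step 2: a finite algebra at each time.} The construction is analogous to that of a flat extension of a moment matrix \cite{CF}. Fix $t$ and suppress it. Let
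\[
\cQ=\cE^2/\{e\in\cE^2:e\cE^2\subseteq\cJ\}.
\]
For $r\in\cG$ and $e\in\cE^2$, choose $e'\in\cE^2\cap(re+\cI\cE^2)$. By (\ref{e.incl}), $e's\equiv res \pmod{\cJ}$ for all $s\in\cE^2$, so the class of $e'$ in $\cQ$ does not depend on the choice. If the class of $e$ is zero, then so is that of $e'$, because $e(rs)\in e\cE^2+\cI\cE^4\subseteq\cJ$. Thus $r$ acts linearly on $\cQ$.

Acting by $r'$ and then by $r$ gives an $e''$ with $e''s\equiv rr'es\pmod{\cJ}$. So the actions commute, and $\cQ$ is a module over the symmetric algebra $\cP$ of $\cG$. Concretely, a monomial $r_1\cdots r_k\in\cP$ sends the class of $1$ to that of $e_k$, for any sequence
\begin{equation}
e_0=1,\qquad e_i\in\cE^2\cap(r_ie_{i-1}+\cI\cE^2). \label{e.rep}
\end{equation}
For $f\in\cP$, let $\phi(f)\in\Omega/\cJ$ be the residue of $f\cdot1$. Define the commutative algebra
\[
\cR=\cP/\{f:\phi(f\cP)=0\}.
\]
Restoring the time index, we record three consequences of (\ref{e.rep}).

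(i) If $f$ has degree at most $3$, then $\phi_t(f)$ is the value of $f$ in $\Omega$, modulo $\cJ(t)$. If that value lies in $\cI(t)$, then $f=0$ in $\cR(t)$.

(ii) For $t\le t'$, the maps $\phi_t$ and $\phi_{t'}$ agree on $\cP(t')$ modulo $\cJ(t)$.

(iii) Let $\cD(t)$ be the span of $\cI(t)$ and of all the elements $e_k$ arising in (\ref{e.rep}). The rule $e_k\mapsto r_1\cdots r_k$, $\cI(t)\mapsto0$ defines a linear surjection $\cD(t)\to\cR(t)$. The chain $\cD$ contains $\cG+\cI$, so it is large in $\cV$. In particular, $\dim\cR(n)$ is at most $\dim J_0$ plus a small rv.

{\it Step 3: the list of fields.} Write $\cR(t)$ as a product of local algebras, and call the dimension of the residue field of a factor its \emph{weight}. Let $\cR'(t)\subseteq\cR(t)$ be the subalgebra generated by $\cG(t+1)$, and let $c_t$ be its codimension. It is the image of $\cD(t+1)$. Hence $c_t$ is at most the drop in $\dim(\cD\cap\cV)$ from time $t$ to time $t+1$, and $\sum_tc_t$ is small.

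Say that a factor of $\cR(t)$ \emph{survives} if it is contained in $\cR'(t)$. The factors that do not survive have total weight at most $2c_t$. To see this, take a local factor of $\cR'(t)$, of weight $d$. It lies in a product of factors of $\cR(t)$, of total weight $d'$, and these products partition the factors of $\cR(t)$. If the inclusion is proper, its codimension is at least $d'-d$. It is also at least $d$, as the quotient is a nonzero module. So it is at least $d'/2$.

Let $F$ be a surviving factor. The map from $\cP(t+1)$ to $F$ is onto. If $f$ is zero in $\cR(t+1)$, then $\phi_t(fF)=0$ by (ii), so the component of $f$ in $F$ is zero. Hence the residue map of $F$ induces a residue map of $\cR(t+1)$ onto the same field. Distinct survivors induce distinct factors of $\cR(t+1)$. Call the remaining factors of $\cR(t+1)$ \emph{new}, and note that $\cR(0)=0$.

List all the new factors in order of time, breaking ties by a fixed rule. Let $\tau_j$, $\K_j$ and $\chi_j$ be the time, the residue field and the residue map of the $j$th one. Property 1) is clear, and 2) follows from (i). The total weight of the list equals the total weight of $\cR(n)$ plus that of all the nonsurviving factors. This gives 3).

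{\it Step 4: nilpotents.} We need a weak form of Eggert's conjecture (see \cite{Ber}), which we prove directly. By (i) and A3, the rank of squaring on $\cR(n)$ is at least $\dim J_0$ minus a small rv. So its kernel $F_0$, an ideal, has small dimension $\kappa$. The procedure in Lemma \ref{l.square}, run once in $\cR(n)$ with $S=F_0$, $N=\cR(n)$ and $T=0$, gives a subspace $N_0$ of codimension at most $\kappa$ with $F_0N_0N_0=0$.

Let $s\in N_0$ be nilpotent of index $k$. Then $s^{\lceil k/2\rceil}\in F_0$, so $k\le\lceil k/2\rceil+2$ and $k\le5$. The kernel of $s\mapsto s^8$ has dimension at most $3\kappa$. Hence the nilradical of $\cR(n)$ has dimension at most $4\kappa$.

The image of a high iterate of squaring is a product of fields complementary to the nilradical. Let $J_0'$ consist of those $r\in J_0\cap\cG(n)$ that map into it. This subspace is large in $J_0$.

Let $r$ be as in 4). Every residue map of $\cR(t)$ descends from some $\chi_j$ with $\tau_j\le t$, so $r^k=0$ in $\cR(t)$ for some $k$. As $r\in J_0'$, we have $r^2=r^kf$ in $\cR(n)$ for some $f\in\cP(n)$. By (ii), $\phi_t(r^2)=\phi_t(r^kf)=0$. By (i), this says that $r^2\in\cJ(t)$. \qed

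\section{Upper Bound}\label{s.upper}
In this section we prove Theorem \ref{t.upper}. Two elementary facts are needed.

\begin{lemma}[{\cite[Lemma 10]{TW13}}]\label{l.ind}
Independent observations remain independent when conditioned on an interactive communication.
\end{lemma}
We apply it as follows. Split the terminals into two groups, keeping each station intact. Suppose that, besides $\bF$, the groups take turns announcing functions of what they know, enough for each group to compute its own channel outputs. Then the local randomizations of the two groups are independent given $\bF$ and the announcements up to any moment.

The second fact is a form of the inner product extractor of Chor and Goldreich \cite{ChG}.

\begin{lemma}\label{l.ext}
There is a constant $\theta>0$ such that, for every $d$, independent rvs $\xi,\eta$ in $\F_{2^d}$ with entropies at least $(1-\theta)d$ satisfy $\Pb(\Tr(\xi\eta)=1)\ge2^{-32}$.
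\end{lemma}
{\it Proof.} For $d<16$ and $\theta$ small, each value of $\xi$ and of $\eta$ has probability at least $2^{-d-1}$, which suffices.

Let $d\ge16$ and $\theta\le1/16$. If the values of $\xi$ with probability above $2^{-3d/4}$ have total mass $p$, then $H(\xi)\le1+d-pd/4$. So $p\le1/2$, and likewise for $\eta$. Condition both rvs on avoiding these values. All probabilities are then at most $2^{1-3d/4}$, and Parseval's identity gives $|\Ex(-1)^{\Tr(\xi\eta)}|\le2^{1-d/4}\le1/8$. The required probability is therefore at least $7/64$. \qed

Suppose now that $C>R_m-\delta m$, under the weak secrecy requirement. Fix a protocol of this rate with $\ep=1/m$ and $n$ large. Put
\[
\nu=mn,\qquad \Delta=\delta\nu+n .
\]
We shall reach a contradiction if $\Delta/\nu=\delta+1/m$ is below an absolute constant. From here on, signals denote whole sequences in $\Omega$. Let $\Oe$ be the ideal of sequences whose late coordinates all vanish.

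\subsection{Entropy constraints}
Let $Z_t$ consist of the public communication preceding use $t$ and the record of which guesses were right in the earlier uses. The whole record has $O(n)$ bits. Let $p_t$ be the probability that some guess is wrong in use $t$.

Separate one guesser from all the other terminals. After each use, the others announce what the guesser hears, its target, and their part of the record. The guesser then announces its own part. By Lemma \ref{l.ind}, the next guess is independent of the next target given these announcements and $\bF$ so far. Fano's inequality gives
\begin{equation}
H(\text{target}_t\mid\text{heard}^{t-1},\text{target}^{t-1},Z_t)\le1+55mp_t. \label{e.guess}
\end{equation}
Let $\mathbf X$ be the collection of basic signals. By T1 and (\ref{e.guess}),
\[
H(\mathbf X\mid Z_{n+1})\le402\nu+23n+1265m\sum_tp_t .
\]

By Lemma \ref{l.ind}, the estimates of the two key terminals are independent given $(Y,\bF)$. So $H(K\mid Y,\bF)\le2+2\ep\log|\cK|$, and secrecy gives $H(Y\mid\bF)\ge nR_m-O(\Delta)$. On the other hand,
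\[
H(Y\mid\bF)\le H(Y'\mid Z_{n+1})+2530m\sum_t(1-p_t)+O(n),
\]
and $Y'$ is a function of $\mathbf X$. Together these bounds give $m\sum_tp_t=O(\Delta)$ and
\begin{align}
H(\mathbf X\mid Z_{n+1})&\ge402\nu-O(\Delta), \label{e.full}\\
H(\mathbf X\mid Y',Z_{n+1})&=O(\Delta). \label{e.inv}
\end{align}
Summing (\ref{e.guess}), every signal $X$ tested at dimension $D$ satisfies
\begin{equation}
\sum_tH(X_t\mid X^{t-1},Z_t)\le D\nu+O(\Delta). \label{e.test}
\end{equation}
The two guessers in T5 give
\begin{align}
\sum_tH(\bar y_t\mid(y^2+v)^{t-1},\bar y^{\,t-1},Z_t)&=O(\Delta), \label{e.late}\\
H(b\mid x,y,v,Z_{n+1})&=O(\Delta). \label{e.b}
\end{align}
In (\ref{e.late}) the superscript $t-1$ denotes the first $t-1$ letters. By (\ref{e.full}) and (\ref{e.test}), a basic signal of type $k$ has entropy $a_k\nu\pm O(\Delta)$ given $Z_{n+1}$ and any set of other basic signals.

\subsection{Subspaces}
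For each $k$, apply Theorem \ref{t.pfr} to $(u_k,u_k')$ with $D=a_k\nu$, and call the resulting subspace $J_k$. Let $Q_t$ collect the nine auxiliary rvs generated at time $t$, and let $\Theta=(Z_{n+1},Q^n)$. The bounds (\ref{e.full}) and (\ref{e.inv}) remain valid with $\Theta$ in place of $Z_{n+1}$. Also, $\Ex\dim J_k=a_k\nu\pm O(\Delta)$.

If $s$ lies in a coset of $T$, and both $T$ and the coset are determined by $\Theta$, then
\begin{equation}
H(p+s\mid\Theta)\ge H(p\bmod T\mid\Theta)+H(s\mid p,\Theta). \label{e.mask}
\end{equation}
Taking $s=u_k'$ and using T1, we see that each basic signal $p$ of type $k$ has $H(p\bmod J_k\mid\Theta)=O(\Delta)$. We add all these cosets to $\Theta$.

Given $\Theta$, the vector $\mathbf X$ now lies in a known product of cosets, and its entropy is within $O(\Delta)$ of the maximum. This has the following consequence.

$(*)$ Apply a linear map to a group of basic signals, where the map is determined by $\Theta$ and the remaining basic signals. Given these, the entropy of the image is at least the expected rank minus $O(\Delta)$. By (\ref{e.b}), the map and the conditioning may also involve $b$ if the group contains none of $x,y,v$.

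By (\ref{e.inv}), $y^2+v$ determines $(y,v)$ up to $O(\Delta)$ bits, given $\Theta$ and the other basic signals. Under this conditioning its entropy is thus at least $40\nu-O(\Delta)$. It lies in a known coset of the image of $J_0\times J_8$ under $(r,s)\mapsto r^2+s$. So this map has a small kernel, which proves A3. In the same way, $\overline{w+w'}$ shows that
\begin{equation}
(r,s)\mapsto\overline{r+s}\ \text{ has a small kernel on } J_0\times J_3. \label{e.inj}
\end{equation}

Next apply (\ref{e.test}), (\ref{e.mask}) and $(*)$ to the signals in T2. This gives
\begin{equation}
pJ_k\preceq J_{k+1},\qquad p\in\{1,u_0',u_1'\},\ 1\le k\le7, \label{e.T2}
\end{equation}
and in particular A1. Hence (\ref{e.inj}) also holds on $J_0\times J_1$. By $(*)$, the signal $u_0'+u_1'$, its late part, and the late part of $u_1'$ have conditional entropies at least $5\nu$, $5\nu$ and $4\nu$, up to $O(\Delta)$. The same argument then applies to T3 and T4, working modulo $\Oe$ for T4. With $V_k=J_0+J_k$, it gives
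\begin{align}
&pJ_0\preceq V_1,\qquad p\in\{w,x,y\}, \label{e.T3}\\
&bJ_0\preceq V_1+\Oe,\qquad zJ_0\preceq J_1+\Oe. \label{e.T4}
\end{align}

Let $\Gamma_t$ consist of $Z_t$, $Q^t$, and the first $t$ letters of $w$ and of all the $u_k,u_k'$. The $J_k$ are causal for this filtration. To verify A2, we adapt the idea of fixing one argument of a trilinear form \cite{Lam}.

Let $p$ be a basic signal of type $i$ with $pJ_k\preceq T$, where $T$ is determined by $\Theta$. Draw $\lambda$ uniformly from the functionals vanishing on $T+pJ_k$, and let $\rk\lambda$ be the rank of its form on $J_k\times J_i$. Then
\[
I(p\wedge\lambda\mid\Theta)\le\Ex\dim(T+pJ_k)/T=O(\Delta).
\]
Given $\lambda$ and $\Theta$, the signal $p$ lies in a coset of the radical of this form in $J_i$. So $H(p\mid\lambda,\Theta)\le\Ex[\dim J_i-\rk\lambda]$, and $\rk\lambda$ is small. In a linear space of forms the maximum rank is at most twice the average rank, since $\rk\lambda_0\le\rk\lambda+\rk(\lambda+\lambda_0)$. The maximum rank is therefore small too.

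Ranks are subadditive over the summands of $V_1$ and $V_k$. So (\ref{e.T2}) and (\ref{e.T3}) give A2, with the causal subspaces
\begin{align*}
\hat J_{k+1}&=J_{k+1}+u_0'J_k+u_1'J_k,\\
\hat V_{k+1}&=V_1+wJ_0+\hat J_2+\hat J_{k+1}.
\end{align*}
We may now apply Theorem \ref{t.fields}, and we adopt its notation.

\subsection{Most traces vanish}
Let $d_j=\dim\K_j$, and call $\sum_{j\in S}d_j$ the \emph{weight} of a set $S$ of indices. Put $\K=\prod_j\K_j$ and $\chi=(\chi_j)_j$. By property 4) at $t=n$ and A3, the kernel of $\chi$ on $J_0'$ is small. With property 3), this shows that
\begin{equation}
\chi(J_0')\text{ is large in }\K,\qquad \Ex\dim\K=\nu\pm O(\Delta). \label{e.onto}
\end{equation}

For $p\in\Omega$, define
\[
\ell_j(p)=\chi_j(pr)/\chi_j(r),
\]
where $r$ is any element with $r,pr\in\cG(\tau_j)$ and $\chi_j(r)\ne0$. If there is no such $r$, put $\ell_j(p)=0$. The ratio does not depend on $r$, by property 2) and the identity $(pr)r'=r(pr')$. It depends on $p$ only through its first $\tau_j$ letters. Let
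\[
\xi_j=\ell_j(x),\qquad \eta_j=\ell_j(y).
\]

Let $x'$ minimize $\dim(x'J_0+V_1)/V_1$ over the coset $x+J_0'$, with ties broken by a fixed rule. Define $y'$ similarly. Let $J^*$ be the subspace of those $r\in J_0'$ for which
\begin{gather*}
xr,\ x'r,\ yr,\ y'r\in\cG(n),\\
br\in\cG(n)+\Oe,\qquad zr\in(\cG(n)\cap\cI(n))+\Oe .
\end{gather*}
We have $V_1\preceq\cG(n)$ and $J_1\preceq\cG(n)\cap\cI(n)$. So, by (\ref{e.T3}) and (\ref{e.T4}), $J^*$ is large in $J_0'$. Call $j$ \emph{covered} if $\chi_j(J^*)\ne0$. By (\ref{e.onto}), the uncovered indices have small weight. For a covered $j$, property 2) gives
\begin{equation}
\xi_j=\ell_j(x')+\tilde\xi_j,\qquad \eta_j=\ell_j(y')+\tilde\eta_j, \label{e.lin}
\end{equation}
where $\tilde\xi_j=\chi_j(x-x')$ and $\tilde\eta_j=\chi_j(y-y')$.

Let $U=\cG(n)^2\cap\Oe$. We claim that the indices $j$ with $\chi_j(U)\ne0$ have small weight. The subspace $UJ_0'$ lies in $\cG(n)^3\cap\Oe$, which is small by property 5) and (\ref{e.inj}). Hence $\chi(U)\chi(J_0')$ is small. Some $e\in\chi(U)$ is nonzero on at least half of the weight in question, as a random element is so on average. By (\ref{e.onto}), $e\chi(J_0')$ is large in $e\K$, and the claim follows.

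Take a covered $j$ with $\chi_j(U)=0$, and an $r\in J^*$ with $\chi_j(r)\ne0$. Choose $\beta\in\cG(n)$ and $\zeta\in\cG(n)\cap\cI(n)$ with $\beta\equiv br$ and $\zeta\equiv zr$ modulo $\Oe$. By the definition of $z$,
\[
\beta^2+\beta r+(xr)(yr)+\zeta r\in U .
\]
Apply $\chi_j$ and divide by $\chi_j(r)^2$. Since $\chi_j(\zeta)=0$, the element $s=\chi_j(\beta)/\chi_j(r)$ of $\K_j$ satisfies $s^2+s=\xi_j\eta_j$. So $\Tr(\xi_j\eta_j)=0$. We have shown that
\begin{equation}
\Ex\sum_jd_j\,\mathbf 1\{\Tr(\xi_j\eta_j)=1\}=O(\Delta). \label{e.vanish}
\end{equation}

\subsection{The traces are not yet fixed when the fields are}
Let $W_t=(y_t^2+v_t,\ \bar y_t)$ and $\Gamma_t^+=(\Gamma_t,W^{t-1})$.

Form one group from the senders of $y$ and $v$ and the guessers in T1 and T3 whose signals involve $y$ or $v$. Put all other terminals in a second group. At use $t$, the second group announces the letters of $w$ and of the $u_k,u_k'$. The first group then announces $W_t$, and both announce their parts of the record of guesses. Each group can compute its outputs from these announcements. In particular, the late part of $z$ involves $y$ only through $\bar y$. The rvs $Q_t$ are generated from announced data. By Lemma \ref{l.ind}, the first $t$ letters of $x$ and of $y$ are independent given $\Gamma_t^+$.

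Write $\Gamma_{(j)}$ for $\Gamma^+_{\tau_j}$, including the value of $\tau_j$. If the list has fewer than $j$ entries, let $\Gamma_{(j)}$ record only this fact, and let $d_j$ and the other $j$th quantities be zero. By property 1), $\K_j$ is determined by $\Gamma_{(j)}$, and
\begin{equation}
\xi_j \text{ and } \eta_j \text{ are independent given } \Gamma_{(j)}. \label{e.indep}
\end{equation}

We next show that they are nearly uniform. Let $\Theta'$ consist of $\Theta$, $\Gamma_n$, $x'$ and $y'$. Given $(\Theta,\Gamma_n)$, the pair $(x',y')$ has entropy $O(\Delta)$. Hence
\[
H(W^n\mid\Theta')\ge40\nu-O(\Delta),\quad H(x\mid\Theta',y,v)\ge\nu-O(\Delta).
\]
Since $\chi$ has a small kernel on $J_0'$, the second bound gives
\begin{equation}
\sum_jH(\tilde\xi_j\mid\Theta',\Gamma_{(j)})\ge\nu-O(\Delta). \label{e.xi}
\end{equation}

For $\tilde\eta_j$, condition on $\Theta'$ and expose the variables in this order: at time $t$, first the $\tilde\eta_j$ with $\tau_j=t$, and then $W_t$. We have
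\[
y^2+v=(y')^2+(y-y')^2+v,
\]
and $v$ lies in a known coset of $J_8\subseteq\cJ$. By property 4), the $\tilde\eta_j$ with $\tau_j\le t$ therefore determine $y^2+v$ modulo $\cJ(t)$. So the $t$th letter of $y^2+v$ contributes no more entropy than the growth, from $t-1$ to $t$, of the dimension of the projection of $\cJ$ on the first $t$ letters. These contributions total at most $\Ex\dim\cJ\le39\nu+O(\Delta)$. By (\ref{e.late}), the $\bar y_t$ contribute $O(\Delta)$. The $\tilde\eta_j$ must supply the rest, and so
\begin{equation}
\sum_jH(\tilde\eta_j\mid\Theta',\Gamma_{(j)})\ge\nu-O(\Delta). \label{e.eta}
\end{equation}

Let $e_j$ be the indicator that $j$ is uncovered. By (\ref{e.lin}),
\[
H(\tilde\xi_j\mid\Theta',\Gamma_{(j)})\le H(\xi_j\mid\Gamma_{(j)})+H(e_j\mid d_j)+\Ex[d_je_j],
\]
and likewise for $\eta_j$. We have $\sum_j\Ex[d_je_j]=O(\Delta)$. By concavity of the binary entropy, $\sum_jH(e_j\mid d_j)=o(\nu)$, where $o(\nu)/\nu\to0$ as $\Delta/\nu\to0$. With (\ref{e.onto}), (\ref{e.xi}) and (\ref{e.eta}), this gives
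\[
\sum_j\big(2\Ex d_j-H(\xi_j\mid\Gamma_{(j)})-H(\eta_j\mid\Gamma_{(j)})\big)=o(\nu).
\]
By Markov's inequality, apart from indices of expected weight $o(\nu)$, both $\xi_j$ and $\eta_j$ have entropy at least $(1-\theta)d_j$ given the realized value of $\Gamma_{(j)}$. Lemma \ref{l.ext} and (\ref{e.indep}) now yield
\[
\Ex\sum_jd_j\,\mathbf 1\{\Tr(\xi_j\eta_j)=1\}\ge2^{-32}(\nu-o(\nu)).
\]
This contradicts (\ref{e.vanish}) when $\delta+1/m$ is below an absolute constant, and Theorem \ref{t.upper} follows. \qed

\section{Lower Bound}\label{s.lower}
In this section we prove Theorem \ref{t.lower}. We use the Riemann--Roch theorem \cite{Sti} and two facts from \cite{Elk}. There is an absolute $c_0>0$ such that, for every $g$, some curve of genus $g$ over $\F_q$ has at least $c_0mg$ rational points. Moreover, a curve of genus $g>1$ has a place of every degree above $2g$.

Let $r=\lfloor n/(M+54)\rfloor$ and $g=\lceil56r/(c_0m)\rceil$. For $m$ and $n$ large, $1<g<r/2$. Take such a curve, a place $\mathfrak p$ of degree $r$ with residue field $\K$, a rational point $\infty$, and $55$ disjoint groups of $r$ other rational points. Define
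\begin{align*}
\cC_0&=\cL((r-1)\infty),\\
\cC_k&=\cL((5kr-1)\infty-\mathfrak p),\qquad 1\le k\le8 .
\end{align*}
The divisor of $\cC_k$ has degree $a_kr-1$, so $\cC_k$ has dimension $a_kr-g$ over $\F_q$. Evaluation at $\mathfrak p$ is injective on $\cC_0$, and it maps $\cL(2r\infty)$ onto $\K$.

\emph{The protocol.} Divide time into $M+54$ periods of $r$ channel uses. There are $M$ independent blocks. In each block, a sender of type $k$ draws a uniform function in $\cC_k$. For block $i$, it sends the values of this function on the $j$th group of points through coordinate $j$, during period $i+j-1$. Unused coordinates are set to zero. The bonus words and the pads are uniform.

After each use, the output terminal of every station publishes what it heard plus the pad. The input terminal of the station thereby learns it. There is no other communication, so $\bF$ is independent of the basic signals and the bonus words.

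Consider one block. Its first $40$ coordinates determine the functions $x$ and $y^2+v$, since both lie in $\cL((40r-1)\infty)$. As $v(\mathfrak p)=0$, they also determine $y(\mathfrak p)$ and hence $y$. Call the block \emph{good} if
\[
\Tr\big(x(\mathfrak p)y(\mathfrak p)\big)=0 .
\]
For each $x$ this is a linear condition on $y$, so it holds with probability at least $1/2$. In a good block, the solver picks by a fixed rule a function $b\in\cL(2r\infty)$ with $z(\mathfrak p)=0$. It sends the values of $b$ through the late coordinates. In any other block it sends zeros.

In a good block, the signals in T1 lie in $\cC_k$, and those in T2 lie in $\cC_{k+1}$. Those in T3 and the first one in T4 lie in $\cL((5r-1)\infty)$. The second one in T4 lies in $\cC_1$, because $z(\mathfrak p)=0$. So each signal tested at dimension $D$ lies in a known Riemann--Roch space of degree less than $Dr$. It is determined by its first $D$ groups of values, which arrive before any of its targets. The guessers in T5 know $y$ and $b$ before the late coordinates of the block begin. Thus every guess is right if all the blocks are good, an event of probability at least $2^{-M}$.

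\emph{The key.} The key terminals recover all the basic signals from (\ref{e.Y}). For $w$ and $w'$, note that $w+w'\in\cL((15r-1)\infty)$ is determined by its $15r$ late values, and that $w'(\mathfrak p)=0$. They therefore know whether all the blocks are good, and in that case they also have all the bonus words.

Let $\cK$ be the set of values of the basic signals and bonus words for which all the blocks are good. If the actual value lies in $\cK$, both terminals take it as their key. Otherwise each draws an independent uniform element of $\cK$. The key $K$ of the first terminal is uniform on $\cK$ and independent of $\bF$. The two keys agree with probability at least $2^{-M}$. Finally,
\[
\log|\cK|\ge2530mn+Mm(402r-23g)-M .
\]
Since $mg=O(r+m)$, the rate is at least $R_m-O(1+m/M)$ for all large $n$. \qed

\section{Discussion}
Proofs of strong converses by wringing or by a change of measure \cite{Due,Ahl,TW20} condition a protocol on its success. They then argue that the small dependence created in this way does not disturb the weak converse. Our upper bound has a step that is disturbed by even one bit of dependence, namely the use of Lemma \ref{l.ext} through (\ref{e.indep}). Conditioning on success fixes the traces, while interactive communication cannot fix them in time. Thus the exact independence in Lemma \ref{l.ind} constrains the SK rate more than its approximate form does. Theorem \ref{t.main} shows that this affects the capacity itself and is not a limitation of proof technique.

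The example has limitations. It has many terminals, most of which are helpers, and the error probability at which it beats the capacity is close to one. We have not tried to optimize either.

In particular, we do not settle the strong converse for the model of \cite{TW13}, where the MAC has one output and all the terminals share the key. Our proof uses separate outputs to keep $y$ hidden from the terminals that know $x$ until the field has been fixed. It also uses the fact that the basic signals stay secret from the public until the end. With a single output that may learn the inputs as the protocol proceeds, Theorems \ref{t.pfr} and \ref{t.fields} would have to tolerate the disclosure of old signals at a positive rate. The same obstacle arises for the transmission capacity of the MAC with feedback.

\end{document}
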